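# Beyond strong resets: a decidability frontier for stochastic hybrid systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Brihaye, Randour, Rivière and Vandenhove proved that qualitative reachability is decidable for o-minimal stochastic hybrid systems in which every cycle erases the whole continuous state. We remove the need to erase it. It suffices that every cycle passes the state through a noisy channel of bounded density whose support varies in one direction only. Such systems need not have a finite abstraction. Nevertheless, all their qualitative ω-regular properties are decidable, and their probabilities are computable for explicitly given distributions. Almost-sure reachability becomes undecidable if the support may vary in two directions, or if the density bound is dropped. It is also undecidable if every cycle resets all variables, but at different moments. We prove this last result for stochastic timed automata, which answers a question of Bertrand et al. (2014).

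## 1. Background

A *stochastic hybrid system* (SHS) [1] has a finite graph of locations $L$ and edges $E$, and state space $S=L\times\mathbb R^n$. A transition from $s=(\ell,v)$ has three stages.

1. Draw a delay $\tau$ and follow the flow to $v'=\gamma_\ell(v,\tau)$.
2. Draw an edge $e$. Exactly the enabled edges have positive probability.
3. Move to the target of $e$ and draw the new valuation from the reset law $\eta_e(v')$.

This defines a Markov chain on $S$. All kernels are Borel. We write $\mathbf F B$ and $\mathbf{GF}B$ for the events that $B$ is visited, and visited infinitely often. The *avoid-set* of $B$ is
$$\widetilde B=\{s:\mathbb P_s(\mathbf F B)=0\}.$$
The chain is *decisive* for $B$ [2,3] if it almost surely reaches $B\cup\widetilde B$ from every state.

Fix an o-minimal expansion of $(\mathbb R,<,+,0,1)$ with decidable theory, such as the real field. "Definable" means definable without parameters. We use three standard consequences of cell decomposition [4], which also hold with parameters:

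- Definable sets are Borel.
- A definable set has positive Lebesgue measure $\lambda$ exactly when it has nonempty interior.
- A definable map is continuous outside a closed null set.

**The best previous result.** An edge is a *strong reset* if $\eta_e(v)$ does not depend on $v$. Hypothesis (†) of [1] requires each delay, reset and initial law to be equivalent either to counting measure on a finite set or to Lebesgue measure on a set. These sets are definable uniformly in the state.

> **Theorem ([1], §§4–5).** Suppose that a definable SHS satisfies (†) and has a strong reset on every cycle. Then it is decisive for every Borel set. For definable $B$, one can decide whether $\mathbb P_\mu(\mathbf F B)=0$ and whether $\mathbb P_\mu(\mathbf F B)=1$.

The proof computes a finite abstraction. The same paper approximates $\mathbb P_\mu(\mathbf F B)$ under the assumption that certain finite-horizon probabilities can be approximated. It proposes ω-regular properties as future work.

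I know of no later weakening of the strong-reset hypothesis in this theorem. Later work on decisiveness, such as [5,6], concerns countable chains. The complete proof rules of [7,8] cover general state spaces but are not decision procedures. Results relating noise to decidability [9,10] apply to instances that are robust under perturbation, whereas we give exact answers on every instance of our class.

*Stochastic timed automata* (STAs) are SHSs whose variables are clocks. Clocks have rate 1, are compared with integers, and are reset to 0. Almost-sure reachability is decidable for one-clock and for weakly reactive STAs [11]. The general case is stated as open in [11, §9] and [12, Table 1]. Undecidability was known for SHSs with several rates and linear guards [1], and for quantitative reachability in timed games with at least one controlling player [12].

## 2. Results

### Presenting the distributions

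A kernel $K$ between definable sets is **tame** if, from a formula for a definable family $(D_a)_a$, one can compute a formula for
$$\{(x,a):K(x,D_a)>0\}.$$
Definable maps are tame kernels. Tameness is preserved by definable case distinctions. It is preserved by retaining the input $x$, which can be appended to $a$. It is also preserved by composition, because
$$KK'(x,D_a)>0\iff K\big(x,\{y:K'(y,D_a)>0\}\big)>0 .$$

An SHS is tame if its flows, guards and invariants are definable and its delay, edge and reset kernels are tame. An initial law is viewed as a kernel from a point.

Hypothesis (†) implies tameness. Indeed, let $T_x$ be the set carrying $K(x,\cdot)$. Then $K(x,D_a)>0$ exactly when $T_x\cap D_a$ has nonempty interior, or $T_x$ has empty interior and meets $D_a$. Tameness also allows lower-dimensional laws, such as resampling just one variable.

Numerical answers require numerical input. Call $g:\mathbb R^k\to[0,\infty)$ *lower semicomputable* if an algorithm enumerates open rational boxes whose union is $\{(y,t):0<t<g(y)\}$. A *weight* is a function $g\circ b$ with such a $g$ and a definable map $b$. A kernel is **explicit** if it is given as a finite sum
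$$K(x,A)=\sum_i\int_{\mathbb R^{d_i}}\mathbf 1_A(f_i(x,u))\,w_i(x,u)\,du ,$$
with definable $f_i$, weights $w_i$, and $d_i\ge0$. This covers definable densities and point masses. It also covers exponential and Gaussian laws with definable parameters.

### Slab resets

Fix integers $d,C\ge1$ and let $\mathbb I=(0,1)^d$.

**Definition.** A probability measure $\rho$ on $\mathbb I$ is a *slab law* if:

- **(S)** $\rho$ is equivalent to Lebesgue measure on $J\times(0,1)^{d-1}$, for some open interval $J\subseteq(0,1)$;
- **(D)** $\rho\le C\lambda$.

An edge $e$ is a *slab reset* if
$$\eta_e(v)=\int_{\mathbb I}\xi_e(z)\,\rho_e(v)(dz)$$
for tame kernels $\rho_e,\xi_e$ such that every $\rho_e(v)$ is a slab law. These factorizations and $C$ are part of the input.

Both the interval and the density may depend on $v$, even discontinuously. Examples are:

- **Strong resets.** Take $\rho_e(v)$ uniform and $\xi_e$ constant.
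- **A noisy persistent variable.** Set $x:=f(v)+\mathrm{Unif}(0,\delta)$, with $f$ bounded and definable and $\delta>0$ rational. Draw the other variables from any tame kernel of the new $x$.
- **Many noisy persistent variables.** Redraw all variables in a fixed rational box, with a positive, uniformly bounded density that depends on $v$.

**Theorem 1.** *Let a tame SHS have a slab reset on every cycle. Let $\varphi$ be an ω-regular property of the state sequence, with definable atomic propositions.*

*(a) The SHS is decisive for every Borel set.*

*(b) One can compute formulas defining $\{s:\mathbb P_s(\varphi)=0\}$ and $\{s:\mathbb P_s(\varphi)=1\}$. Hence, for a tame initial law $\mu$, one can decide whether $\mathbb P_\mu(\varphi)=0$ and whether $\mathbb P_\mu(\varphi)=1$.*

*(c) If $\mu$ and the delay, edge and reset kernels are explicit, one can compute $\mathbb P_\mu(\varphi)$ to any given precision.*

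Theorem 1 contains the theorem quoted above. The following example shows that the extension is strict and cannot be obtained from finite abstractions.

**Example.** Take one location, one variable with constant flow, and the reset
$$x:=\min\{\tfrac12,\max\{0,2x-1\}\}+\mathrm{Unif}(0,\tfrac12).$$
This is a slab reset with $d=1$ and $C=2$. Let $B=\{x>3/4\}$, and start from $x=\frac12+\varepsilon$ with $0<\varepsilon\le\frac14$. The least number of steps in which $B$ is reached with positive probability is the least $k$ with $2^k\varepsilon>1/4$. This number takes infinitely many values. In an abstraction compatible with $B$, in the sense of [1], it is constant on each class. So no such abstraction is finite.

The next theorem shows that (S) cannot be relaxed to boxes and that (D) cannot be dropped.

**Theorem 2.** *Consider semialgebraic SHSs that satisfy (†) and have constant flows and a rational initial state.*

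*(a) Both qualitative reachability problems are undecidable with two variables, even if every reset has the form $v:=f_e(v)-\mathrm{Unif}((0,1)^2)$ with $f_e(v)\in[-1,1]^2$.*

*(b) Almost-sure reachability is undecidable even if every reset law is carried by the unit cube and has a semialgebraic density that is positive on the whole cube.*

After rescaling, the laws in (a) satisfy (D) with $C=9$, and their supports are squares. The laws in (b) satisfy (S) with $J=(0,1)$.

Another natural weakening of strong resets is to reset the variables one at a time. This fails even for clocks.

**Theorem 3.** *Fix $\eta>0$. From a two-counter machine $M$ one can compute an eight-clock STA with a location* goal *such that*
$$M\text{ halts}\ \Longrightarrow\ \mathbb P(\mathbf F\,\mathrm{goal})=1,\qquad M\text{ does not halt}\ \Longrightarrow\ \mathbb P(\mathbf F\,\mathrm{goal})\le\eta .$$
*Each delay is uniform on the set of allowed delays, which is a bounded interval or a point. Every cycle resets every clock. The clocks start at $0$ and stay in $[0,2]$, and time diverges on every run.*

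Thus almost-sure reachability is undecidable for STAs, and hence for the stochastic timed games of [12]. Taking $\eta<1-2\varepsilon$ shows that the probability cannot be approximated within any fixed $\varepsilon<1/2$. The construction uses some deterministic delays, as the model of [11] allows. The undecidability result of [1] avoids these but uses variables that are not clocks.

## 3. Proof of Theorem 1

The idea is that the reachable channel outputs form a union of boundedly many slabs, regardless of the number of steps. We can therefore quantify over all candidate invariants in first-order logic.

### 3.1 The extended chain

Take a deterministic Muller automaton for $\varphi$, with state set $Q$, initial state $q_0$ and accepting family $\mathcal F$. Let $E_*$ be the set of slab edges, and put
$$Z=Q\times E_*\times\mathbb I,\qquad Y=(Q\times S)\sqcup Z .$$
We call the elements of $Z$ *gates*. They form $r=|Q||E_*|$ cubes, each carrying Lebesgue measure.

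Define a chain $(Y_k)$ on $Y$, with kernel $P$, as follows. From $(q,s)$, let $q'$ be the automaton state after reading $s$, and draw the delay and the edge $e$.

- If $e\notin E_*$, complete the transition and move to $(q',s')$.
- If $e\in E_*$, move to the gate $(q',e,z)$ with $z\sim\rho_e(v')$. At the next step, complete the transition using $\xi_e(z)$, keeping $q'$.

Deleting the gates from a run gives the SHS together with the automaton reading it. The kernel $P$ is tame and has two further properties.

**(G1)** From every state, the chain almost surely visits $Z$ at one of the times $1,\dots,N$, where $N=|L|+1$. This holds because any $|L|$ consecutive edges contain a cycle.

**(G2)** On each cube, $P(y,\cdot)$ is a mixture of slab laws of total mass at most 1. In particular, $P(y,A)\le C\lambda(A)$ for Borel $A\subseteq Z$.

From now on avoid-sets are taken in $Y$. Every avoid-set is *absorbing*: once entered, it is almost surely never left.

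### 3.2 Decisiveness

The next lemma combines Lévy's zero-one law, used as in [1], with the classical argument behind Doeblin's condition.

**Lemma 4.** *For Borel $B\subseteq Y$ and any initial state, almost surely exactly one of $\mathbf{GF}B$ and $\mathbf F\widetilde B$ holds.*

*Proof.* The set $\widetilde B$ is absorbing and disjoint from $B$, so the two events are almost surely disjoint.

Let $h(y)=\mathbb P_y(\mathbf FB)$, and let $A_j$ be the event that $B$ is visited at some time $\ge j$. For $k\ge j$,
$$h(Y_k)\le\mathbb P(A_j\mid Y_0,\dots,Y_k).$$
By Lévy's law, the right side tends almost surely to $\mathbf 1_{A_j}$. Hence $h(Y_k)\to0$ almost surely outside $\mathbf{GF}B$.

Since $\lambda(Z)<\infty$, there is $\varepsilon>0$ such that $D=\{z\in Z:0<h(z)<\varepsilon\}$ has measure at most $1/(2NC)$. By (G1) and (G2), from any state the next gate lies in $D$ with probability at most $NC\lambda(D)\le1/2$. So almost surely infinitely many gate visits lie outside $D$. If $h(Y_k)\to0$, one of these visits has $h=0$. ∎

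Part (a) follows by taking the one-state automaton. If the visit to $\widetilde B$ occurs at a gate, the next state is almost surely an ordinary state in $\widetilde B$.

### 3.3 Avoid-sets are definable

**Lemma 5.** *Let $m=\int\rho_\theta\,\pi(d\theta)$, where $\pi$ is a finite measure and $(\rho_\theta)$ is a measurable family of slab laws. Then $m$ is equivalent to Lebesgue measure on $U\times(0,1)^{d-1}$, where $U$ is a union of at most $C$ open intervals.*

*Proof.* Let $(a_\theta,b_\theta)$ be the interval of $\rho_\theta$. Its endpoints are those of the support of the first marginal, so they are measurable in $\theta$. By (D), $b_\theta-a_\theta\ge1/C$.

Put $p(t)=\pi\{\theta:a_\theta<t<b_\theta\}$. By (S) and Fubini's theorem,
$$m(A)=0\iff\int\lambda\{z\in A:a_\theta<z_1<b_\theta\}\,\pi(d\theta)=0\iff\int_Ap(z_1)\,dz=0 .$$
So the equivalence holds with $U=\{p>0\}$.

Let $T\subseteq[0,1]^2$ be the support of the image of $\pi$ under $\theta\mapsto(a_\theta,b_\theta)$. The open set $\{(a,b):a<t<b\}$ has positive image measure exactly when it meets $T$. Hence $U$ is the union of the open intervals whose endpoint pairs lie in $T$.

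The condition $b-a\ge1/C$ is closed, so it holds throughout $T$. Every component of $U\subseteq(0,1)$ therefore has length at least $1/C$, and there are at most $C$ components. ∎

**Lemma 6.** *From a formula for $B\subseteq Y$ one can compute a formula for $\widetilde B$.*

*Proof.* A tuple $u\in\mathbb R^{2Cr}$ lists $C$ open intervals, possibly empty, for each cube. Let $U_u\subseteq Z$ consist of the gates whose coordinate $z_1$ lies in one of the intervals listed for their cube.

Let $\mathrm{Safe}_u$ be the set of $y\in Y$ from which, almost surely,
$$Y_0,\dots,Y_N\notin B\qquad\text{and}\qquad Y_1,\dots,Y_N\notin Z\setminus U_u .$$
The kernels $P,\dots,P^N$ are tame, so we can compute a formula in $(y,u)$ for $y\in\mathrm{Safe}_u$. We claim that
$$y\in\widetilde B\iff\exists u\ \big[\,y\in\mathrm{Safe}_u\ \text{ and }\ \lambda(U_u\setminus\mathrm{Safe}_u)=0\,\big].\tag{1}$$
By o-minimality, the last condition says that a set has empty interior. It is therefore first-order, and (1) proves the lemma.

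Suppose that $u$ satisfies the right side. From any state in $\mathrm{Safe}_u$, the chain almost surely reaches its next gate within $N$ steps without visiting $B$, and that gate lies in $U_u$. By (G2), it almost surely misses the null set $U_u\setminus\mathrm{Safe}_u$, so it lies in $\mathrm{Safe}_u$ again. By the strong Markov property and induction, $B$ is almost surely never visited.

Conversely, let $y\in\widetilde B$ and put
$$m=\sum_{k\ge1}2^{-k}P^k(y,\cdot).$$
By (G2), the restriction of $m$ to each cube is a mixture of slab laws. Lemma 5 gives a tuple $u$ such that $m|_Z$ is equivalent to $\lambda|_{U_u}$.

Almost surely, the run from $y$ never visits $B$, and never visits $Z\setminus U_u$ at a positive time. Thus $y\in\mathrm{Safe}_u$. By the Markov property, also $Y_k\in\mathrm{Safe}_u$ almost surely for every $k$. Hence $U_u\setminus\mathrm{Safe}_u$ is $m$-null, and therefore Lebesgue-null. ∎

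### 3.4 Proof of (b)

We use iterated avoid-sets, as in [2,3]. For $q\in Q$, let $\mathrm{Fin}_q$ be the avoid-set of $\{q\}\times S$, and let $\mathrm{Inf}_q$ be the avoid-set of $\mathrm{Fin}_q$. Lemma 6 computes both.

By Lemma 4, almost surely $q$ occurs finitely often exactly when $\mathrm{Fin}_q$ is reached. Now apply Lemma 4 to the absorbing set $\mathrm{Fin}_q$. It shows that, almost surely, $q$ occurs infinitely often exactly when $\mathrm{Inf}_q$ is reached.

All these sets are absorbing. So, up to a null event, $\varphi$ equals $\mathbf FW$, where
$$W=\bigcup_{F\in\mathcal F}\Big(\bigcap_{q\in F}\mathrm{Inf}_q\ \cap\bigcap_{q\notin F}\mathrm{Fin}_q\Big).$$
Thus $\mathbb P_s(\varphi)=0$ exactly when $(q_0,s)\in\widetilde W$, and Lemma 6 computes $\widetilde W$. For a tame $\mu$, we can decide whether the remaining states $s$ have positive measure. For probability one, apply the same argument to $\neg\varphi$. ∎

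### 3.5 Proof of (c)

Let $(q_k,s_k)$ be the chain with gates deleted. Since $W$ is absorbing, the numbers
$$p_k=\mathbb P_\mu\big((q_k,s_k)\in W\big)$$
increase to $\mathbb P_\mu(\varphi)$.

Weights include indicators of definable sets. They are closed under products and under substitution of definable maps. Unfolding $k$ transitions therefore expresses $p_k$ as a finite sum of integrals $\int g(b(u))\,du$ of weights.

Each such integral can be approximated from below. Enumerate the open rational boxes $V\times T$ such that $b(V)\subseteq V'$ for some box $V'\times T$ enumerated for $g$. The inclusion is a first-order sentence, so it is decidable. These boxes lie in
$$\{(u,t):0<t<g(b(u))\}.$$
They cover every point $(u,t)$ of this set for which $b$ is continuous at $u$, hence almost every point. The volumes of their finite unions are computable rationals that increase to the integral.

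We thus obtain computable lower bounds converging to $\mathbb P_\mu(\varphi)$, and likewise to $\mathbb P_\mu(\neg\varphi)$. Stop when the two bounds sum to more than $1-\varepsilon$. Each is then within $\varepsilon$ of its limit. ∎

## 4. Proof of Theorem 2

We reduce from the halting problem for two-counter machines started with zero counters [13]. Flows are constant, delays are exponential, and the guards in each location partition the valuations. So only the resets matter.

### 4.1 Two noisy variables

Noise of fixed size usually destroys an encoding. We arrange that all errors accumulate, with the same sign, in the fractional part of one number. At the end we test that fractional part.

**An expanding machine.** Consider two-counter machines whose steps compare the counters with constants and add an integer vector $(i,j)$ with $i+j\ge1$. Halting from $(1,0)$ is undecidable for these machines.

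To see this, use Minsky's prime-power encoding. Store the counters $c_1,c_2$ of an ordinary machine as $2^{c_1}3^{c_2}5^t$ in one counter, with the other empty. A transfer loop repeatedly subtracts $l$ from the first and adds $k$ to the second. Its last step is recognized by the first counter being equal to $l$.

- The pairs $(l,k)=(1,10),(1,15)$ implement increments.
- The pairs $(2,5),(3,5)$ implement decrements of nonzero counters.
- The pair $(1,5)$, with steps counted modulo 6 in the control, implements zero tests.

Every step increases the sum of the counters. Fix such a machine. We may assume that it makes at least one step.

**Phase 1: simulation.** For reals $a,b\ge-\frac12$, put $n=a+b+10$. The *code* of $(a,b)$ is the point $(x,y)\in[-1,1]^2$ determined by
$$u:=x+2y=\frac1n,\qquad w:=2x+y=\frac{a+1}{n^5}.$$
Coding is injective and semialgebraic. Call a valuation *legal* if it is a code. The SHS starts at the code of $(1,0)$ and keeps the control state in its location.

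From an illegal valuation it moves to a sink *reject*. From the code of $(a,b)$ in a non-halting control state, it finds the machine's step $(i,j)$ on the rounded counters $\lfloor a+\frac12\rfloor,\lfloor b+\frac12\rfloor$. This needs only finitely many comparisons. It rejects if there is no step or if a rounded counter would become negative. Otherwise $f_e$ is the code of $(a+i,b+j)$. Edges into sinks, and their self-loops, use $f_e=0$.

Consider subtracting the noise $(\sigma,\tau)\in(0,1)^2$ from a code, and suppose that the result is legal. Use unprimed letters for the values before the noise and primed letters for those after it. Then
$$\alpha:=u-u'=\sigma+2\tau,\qquad\beta:=w-w'=2\sigma+\tau,\qquad 0<\alpha/2<\beta<2\alpha .$$
Since $w'>0$, we have $\beta<w\le n^{-4}$. Hence $\alpha<2n^{-4}$ and $n<n'\le2n$. The *drift* $\Delta=n'-n$ satisfies
$$0<\Delta=\alpha nn'\le4/n^2.\tag{2}$$
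Moreover,
$$a'-a=w(n'^5-n^5)-\beta n'^5 .$$
The first term lies in $[0,80\Delta]$, and $0\le\beta n'^5\le2\Delta n'^4/n\le4n'^3\Delta$. Since $b'-b=\Delta-(a'-a)$, we get
$$|a'-a|,\ |b'-b|\le5n'^3\Delta.\tag{3}$$

Suppose that a run arrives at the halting control state with a legal valuation. Let $\nu$ be its final value of $n$, and let $D$ be its total drift.

Every step increases $n$ by at least 1, even if earlier roundings were wrong. So $n\ge11+k$ just before the $k$th noise is applied, and (2) gives
$$0<D\le\sum_{k\ge1}\frac4{(11+k)^2}<\frac12 .$$
All other changes of $n$ are integers, so $D$ is the fractional part of $\nu$. Consequently,
$$D<\nu^{-5}\iff(\nu-\nu^{-5},\,\nu)\text{ contains an integer}.\tag{4}$$

If these conditions hold, then (3) bounds the total perturbation of each counter by $5\nu^3D<1/2$. Every rounding was then correct, so the machine halts. Conversely, if the machine halts, all sufficiently small noise values give a correct simulation with $D<\nu^{-5}$. This event has positive probability.

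**Phase 2: testing (4).** A valuation $(x,y)$ now represents the open interval $(-y,x)$, which noise can only shrink. From a legal valuation in the halting control state, the SHS enters a test location, with $f_e$ representing
$$I=\Big(\frac1\nu,\ \frac1{\nu-\nu^{-5}}\Big).$$
The test location has three edges.

- If $-y<\frac13<x$, move to a sink *accept*.
- If $0<-y<x\le\frac13$, stay, and let $f_e$ apply $g(t)=t/(1-t)$ to both endpoints.
- Otherwise, reject.

The map $g$ is increasing and sends $1/m$ to $1/(m-1)$. By backward induction, acceptance after $k$ applications of $g$ implies $1/(3+k)\in I$.

Conversely, suppose that $1/m\in I$ for an integer $m$. Then $m>3$. For sufficiently small noise, the successive intervals contain $1/m,1/(m-1),\dots,1/3$. The reciprocals of their endpoints differ by less than 1, so the second guard holds until the first one does.

Thus Phase 2 accepts with positive probability exactly when the conditions in (4) hold.

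In both phases, a step whose noise has $\sigma+\tau\ge1/2$ is followed by rejection, unless a sink has already been reached. So the run almost surely reaches a sink. Therefore
$$\text{the machine does not halt}\iff\mathbb P(\mathbf F\,\mathrm{accept})=0\iff\mathbb P(\mathbf F\,\mathrm{reject})=1 .$$
This proves (a). ∎

### 4.2 Unbounded densities

Given $M$, build a counter machine $M'$ that repeats the following loop. It clears the counters of $M$, increases a bound, copies the bound to a timer, and runs $M$ from its initial state until the timer expires. It halts if $M$ does. Decrementing zero has no effect.

If $M$ halts, then $M'$ halts from *every* configuration. Otherwise $M'$ does not halt from its initial configuration.

Let $M'$ have $k$ counters. Use variables $z_0,\dots,z_k\in(0,1)$, and let counter $i\ge1$ have value $\lfloor-\log_2z_i\rfloor$. The zero test is $z_i>1/2$. An increment halves $z_i$, and a decrement of a nonzero counter doubles it.

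Each transition performs one instruction and halves $z_0$. Call the halved value $p$. The transition then ends in one of two ways.

- With probability $p$ it *jumps*: all variables are redrawn uniformly in the cube.
- Otherwise each variable is multiplied by an independent uniform factor in $(1-p,1)$.

The resulting density is semialgebraic and positive on the whole cube.

Call a valuation *good* if $z_0<1/4$ and $z_i>2/3$ for all $i\ge1$. From a good valuation, the successive values of $p$ up to the first jump sum to less than $1/4$. So with probability at least $3/4$ there is never a jump. In that case the noise factors of each variable have product at least $3/4$, and the simulation is exact.

Start from a good rational valuation. If $M$ does not halt, the halting location is reached with probability at most $1/4$.

Suppose that $M$ halts. Each jump produces a good valuation with a fixed positive probability, after which the run halts with probability at least $3/4$. So almost every run with infinitely many jumps halts.

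On a run with finitely many jumps, consider the steps after the last one. The perturbations of $-\log_2z_i$ are nonnegative and summable, so only finitely many of them change its integer part. The simulation is therefore eventually exact from some configuration of $M'$, and it halts.

Hence the halting location is reached almost surely. This proves (b). ∎

## 5. Proof of Theorem 3

Clock guards cannot perform arithmetic on the gaps between clocks. We recover approximate addition statistically, on a logarithmic scale.

### 5.1 Exponential programs

An *exponential program* has finite control and variables in $[0,\infty)$, initially 0. Its instructions are
$$X:=0,\qquad X:=Y,\qquad X:=Y+\mathrm{Exp},\qquad\text{branch on }X<Y .$$
Each $\mathrm{Exp}$ is a fresh exponential sample of mean 1. Ties may be resolved arbitrarily.

**Lemma 7.** *An exponential program with $k$ variables can be simulated by an STA with $k+1$ clocks that has the structural properties listed in Theorem 3.*

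*Proof.* Use a clock $x$ for each variable $X$, and one further clock $t$. Each instruction takes two time units. It starts with $t=0$ and $x=1-e^{-X}$ for every variable $X$.

An assignment to $X$ begins with an edge that resets $x$:

| Assignment | Invariant | Guard | Delay |
|---|---|---|---|
| $X:=0$ | $t\le1$ | $t=1$ | $1$ |
| $X:=Y$ | $y\le1$ | $y=1$ | $e^{-Y}$ |
| $X:=Y+\mathrm{Exp}$ | $y\le1$ | $y\le1$ | uniform on $[0,e^{-Y}]$ |

In each case the delay is $e^{-X'}$, where $X'$ has the law required for the new value of $X$.

Put $c_x=1$, and $c_z=2$ for each other clock $z\ne t$. The following locations record a set $R$ of pending clocks, initially all clocks except $t$. Their invariant is $\bigwedge_{z\in R}z\le c_z$. For each $z\in R$, an edge with guard $z=c_z$ resets $z$ and removes it from $R$. Simultaneously enabled edges are chosen uniformly. When $R$ is empty, the invariant is $t\le2$, and an edge with guard $t=2$ resets $t$ and starts the next instruction.

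Each pending clock $z$ is reset at time $1+e^{-Z'}$, where $Z'$ is the new value of its variable. At time 2 it equals $1-e^{-Z'}$, as required.

To branch on $X<Y$, execute $X:=X$ and remember the order in which $x$ and $y$ leave $R$. Apart from ties, $X<Y$ exactly when $x$ leaves later.

The goal location has invariant $t\le1$ and a self-loop at $t=1$ that resets all clocks. Every cycle then resets every clock, clocks stay in $[0,2]$, and time diverges.

The model of [11] also requires unreachable states that satisfy their invariant to be non-blocking. To ensure this, add a sink built like the goal. Consider each edge and each conjunct $z\le c$ of its target invariant such that the edge does not reset $z$. Add a copy of the edge that has the extra guard $z>c$, resets all clocks, and leads to the sink. Now no state blocks, and the copies are never enabled along runs from the initial state. ∎

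### 5.2 Approximate addition

Let $H$ be a variable holding a positive value, and let $V,W$ be scratch variables. Define the macro $\mathrm{ADD}(X)$:

```
V := X
repeat
    W := X + Exp;  if V < W then V := W
    W := 0;  W := W + Exp
until H < W
X := V
```

**Lemma 8.** *The macro terminates almost surely and increases $X$ by an amount $\Delta$ such that*
$$\mathbb P(|\Delta-H|\ge s)\le2e^{-s}\qquad(s>0).$$

*Proof.* Ties have probability zero. The number $G\ge1$ of iterations is geometric with parameter $p=e^{-H}$. The increment $\Delta$ is the maximum of $G$ exponential samples that are independent of $G$. A union bound gives
$$\mathbb P(\Delta\ge H+s)\le\mathbb E[G]\,e^{-H-s}=e^{-s}.$$
For $s<H$, put $\theta=e^{-(H-s)}$. Then
$$\mathbb P(\Delta\le H-s)=\mathbb E\big[(1-\theta)^G\big]=\frac{p(1-\theta)}{1-(1-p)(1-\theta)}\le\frac p\theta=e^{-s}.$$
For $s\ge H$ this last event is null. ∎

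### 5.3 The reduction

First rewrite $M$ as an integer program $M^*$ with variables $A,B,D,T$. It uses only zeroing, copying, adding 1, and branching on $<$. We arrange that its run never compares equal values.

The variables $A$ and $B$ hold twice the counters of $M$. The operations on $A$ are as follows, and those on $B$ are the same.

- To increment, add 1 twice.
- To test for zero, set $T$ to 1 and test $A<T$.
- To decrement a nonzero counter, set $D$ to 0 and $T$ to 3. While $T<A$, add 2 to both. Then copy $D$ to $A$.

Every comparison is between an odd and an even number.

The exponential program has the seven variables $A,B,D,T,H,V,W$. It first executes $H:=H+\mathrm{Exp}$ a fixed number $m$ of times. It then repeats the following *round*.

1. Execute $H:=H+\mathrm{Exp}$, and set $A,B,D,T$ to 0.
2. Run $M^*$ from its beginning, replacing each addition of 1 by $\mathrm{ADD}$.
3. Before each instruction of $M^*$, toss a fair coin and end the round on heads. The toss compares two fresh samples placed in $V$ and $W$.
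4. If the simulation reaches the halting state, move to *goal*.

Every round ends almost surely.

Consider a round with a given value of $H$, and put $k=\lceil\sqrt H\rceil$. Call an $\mathrm{ADD}$ *accurate* if $|\Delta-H|<H/(2k)$. Suppose that at most $k$ instructions have been executed and all additions were accurate. Then each simulated variable differs from $H$ times its true integer value by less than $H/2$. Since $M^*$ only compares distinct integers, all branches so far are correct.

Call the round *bad* if it executes more than $k$ instructions, or if one of its first $k$ additions is inaccurate. By Lemma 8, the conditional probability of this is at most
$$\epsilon(H)=2^{-k}+2k\,e^{-H/(2k)}.$$
The function $\epsilon$ is integrable on $(0,\infty)$ and does not depend on $M$.

Let $\Gamma_j$ be the sum of the first $j$ increments of $H$, which we may regard as sampled in advance. The densities $e^{-h}h^{j-1}/(j-1)!$ of the $\Gamma_j$ sum to 1. Hence
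$$\sum_{j\ge1}\mathbb E\,\epsilon(\Gamma_j)=\int_0^\infty\epsilon(h)\,dh<\infty .$$
Choose $m$, depending only on $\eta$, such that $\sum_{j>m}\mathbb E\,\epsilon(\Gamma_j)\le\eta$.

**If $M$ does not halt,** only a bad round can reach *goal*. By a union bound, $\mathbb P(\mathbf F\,\mathrm{goal})\le\eta$.

**If $M$ halts,** let $K$ be the length of the run of $M^*$. For all sufficiently large $H$ we have $k\ge K$, and a round reaches *goal* with conditional probability at least
$$2^{-K}\big(1-2e^{-H/(2k)}\big)^K\ge2^{-K-1}.$$
Since $\Gamma_j\to\infty$ almost surely, *goal* is reached with probability 1.

Lemma 7 turns this program into the required eight-clock STA. ∎
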